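\documentclass{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spi}{\mathrm{sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hB}{\mathbf{hBicat}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Groups of weakly invertible cells in a free weak $\omega$-category}
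\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the groups formed by the weakly invertible cells of a Batanin--Leinster weak $\omega$-category which is free on a finite computad. For every $n\geq 4$, we find such a computad of dimension $n$ and an $n$-cell whose automorphism group contains all finitely generated recursively presented groups, and no other finitely generated group. It follows that, for $n\geq 5$, no algorithm decides whether a diagram of coherence cells in a free weak $n$-category commutes, and that no semistrictification theorem can change this.
\end{abstract}

\maketitle

\section{Introduction}
A weak higher category has invertible cells where a strict one has laws, and anyone who computes in it soon needs to know whether two composites of these cells agree. A coherence theorem is an answer to this question. For bicategories, the answer is that they always do \cite{MP}. For braided monoidal categories, which arise from tricategories with one object and one $1$-cell \cite{GPS}, two formal composites agree exactly when their underlying braids do \cite{JS}, so the question can still be settled by an algorithm. One would like to have such an answer in every dimension.

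For the weak $\omega$-categories of Batanin and Leinster \cite{Batanin,Leinster}, Fujii, Hoshino, and Maehara \cite{FHM} proved that coinductively invertible cells are closed under pasting, and that the composites of a \emph{globular} pasting diagram form a contractible weak $\omega$-groupoid. In practice one also meets diagrams in which the sources and targets of the given cells are themselves composites. Such a diagram is an $n$-cell $u$ in the weak $\omega$-category freely generated by a finite computad. If no generator has dimension greater than $n$, then every $(n+1)$-cell is pasted from associators, unitors, interchangers and their higher analogues, and is invertible by \cite{FHM}. We call these the \emph{coherence cells}. The coherence cells $u\to u$, taken up to equivalence, form a group $\Aut(u)$, and the coherence problem is the word problem for these groups.

A finitely generated subgroup of $\Aut(u)$ is recursively presented, simply because one can list all the cells of dimension $n+2$. Our main theorem (Theorem~\ref{thm:main}) says that there is no other restriction: \emph{for each $n\geq 4$, there is a single $n$-cell $u$ such that every finitely generated recursively presented group embeds in $\Aut(u)$.} For $n=4$, the computad has six generators:
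\begin{equation}\label{eqn:generators}
o,\qquad a\colon e\to e,\qquad v\colon I\to I,\qquad \eta\colon \id(I)\to v,\qquad \varepsilon\colon v\to \id(I),\qquad g\colon \id(a\otimes a)\to c.
\end{equation}
Here $o$ is an object, $e=\id(o)$, $I=\id(e)$, the symbol $\otimes$ denotes composition along $1$-cells, and $c\colon a\otimes a\to a\otimes a$ is the Eckmann--Hilton cell.

The following picture guides the proof, although we never rely on it. Draw a $4$-cell as a stratified $4$-cube, with $k$-dimensional generators in codimension $k$. A cell built from $a$ and $g$ is then a braided surface, with $g$ at its branch points, and the composite of $\eta$ and $\varepsilon$ is a small particle floating next to it. Carrying the particle along a loop in the complement of the surface should give an automorphism of the whole cell. We construct these automorphisms and prove the expected relations between them from the results of \cite{FHM}. To see that there are no further relations, we interpret the generators in a weak $\omega$-category of iterated cospans of groupoids.

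As a consequence, the coherence problem for weak $n$-categories is undecidable for every $n\geq 5$, even for composites of two fixed coherence cells and their inverses (Corollary~\ref{cor:undecidable}). Some non-commutative diagrams of coherence cells commute in all finite and all finite-dimensional linear models (Corollary~\ref{cor:models}). Moreover, the same groups appear in any theory of semistrict $n$-categories which is general enough to capture all weak ones (Corollary~\ref{cor:semistrict}). We do not know whether these bounds on the dimension can be lowered.

\subsection*{Related work}
Benjamin and Markakis \cite{BM} gave a criterion for a cell over a computad to be invertible, and an algorithm which computes its inverse. Our result concerns the next question, that of comparing two invertible cells. Makkai \cite{Makkai} solved the word problem for free \emph{strict} $\omega$-categories. Delpeuch and Vicary \cite{DV} showed that the word problems for free braided monoidal categories and Gray categories are at least as hard as recognising the unknot. Their reduction uses non-invertible generators in the top dimension, whereas the cells we compare contain none.

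Several ingredients are adapted from elsewhere. The Eckmann--Hilton argument in Proposition~\ref{prop:braiding} follows Joyal and Street \cite{JS}. Band presentations come from Rudolph's work on braided surfaces \cite{Rudolph}, and the link between surfaces in $4$-space and braided monoidal $2$-categories is developed in \cite{BL}. Higher-dimensional knot groups containing all finitely presented groups appear in \cite{GGS}. Producing a weak $\omega$-category from a contractible operad of endomorphisms is a method of Batanin \cite{Batanin}, and iterated spans were made into $(\infty,n)$-categories by Haugseng \cite{Haugseng}.

\subsection*{Outline of the paper}
In Section~\ref{sec:bicategories} we fix notation and extract braided bicategories from a weak $\omega$-category. In Section~\ref{sec:cospans} we attach a group to each cell by means of cospans. Section~\ref{sec:braids} contains the arguments about braids. In Section~\ref{sec:main} we prove the main theorem and derive its consequences.

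\section{Bicategories inside a weak \texorpdfstring{$\omega$}{omega}-category}\label{sec:bicategories}
In this section, we recall what we need about weak $\omega$-categories, and organise their low-dimensional operations into bicategorical structure. Composites of cells, paths, and braids are written in diagrammatic order.

\subsection{Weak \texorpdfstring{$\omega$}{omega}-categories and invertible cells}
We follow \cite[Section~2]{FHM}. Let $G^n$ be the $n$-globe, $\partial G^n$ its boundary, and $T$ the free strict $\omega$-category monad on globular sets. A cell of $T1$ is a \emph{pasting scheme} $\kk$. Its realisation $\widehat{\kk}$ is the colimit of a zigzag of globes
\begin{equation}\label{eqn:zigzag}
G^{k_0}\leftarrow G^{\underline k_1}\to G^{k_1}\leftarrow\dots\to G^{k_r}.
\end{equation}
An $n$-cell $\kk$ of $T1$ is \emph{degenerate} if all $k_i<n$. A cell of $TX$ is a \emph{pasting diagram} $\uu\colon\widehat{\kk}\to X$.

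A \emph{collection} is a globular set $Q$ with a map to $T1$, called arity. It acts on globular sets by $Q\bullet X=Q\times_{T1}TX$. Collections form a monoidal category with $(Q\circ Q')\bullet X\cong Q\bullet(Q'\bullet X)$. Its monoids are called \emph{operads}, and their multiplication \emph{substitution}. A \emph{contraction} chooses an $n$-cell $\kappa(\langle\phi,\phi'\rangle,\kk)\colon\phi\to\phi'$ of arity $\kk$ whenever $\phi,\phi'$ are parallel $(n-1)$-cells whose common arity is the boundary of $\kk\in(T1)_n$.

Let $L1$ be the initial operad with contraction. We call its cells \emph{operations}. A \emph{weak $\omega$-category} is an algebra $(X,\xi)$ for the monad $LX=L1\bullet X$, and a \emph{strict $\omega$-functor} is a morphism of algebras. The \emph{standard} operation $\spi(\kk)$ is the unit if $\kk$ is a non-degenerate globe, and is $\kappa(\langle\spi(\kk'),\spi(\kk')\rangle,\kk)$ otherwise, where $\kk'$ is the boundary of $\kk$. Standard operations provide identities $\id(x)$ and composites $x\ast_k y$ of two cells of equal dimension along a $k$-cell. We abbreviate
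\[
x\otimes y=x\ast_1y,\qquad x\cdot y=x\ast_2y,\qquad x;y=x\ast_3y.
\]
In a composite of cells of different dimensions, the lower one stands for its iterated identity.

An $n$-cell $u\colon x\to y$ is \emph{invertible} if, coinductively, there are an $n$-cell $u'\colon y\to x$ and invertible cells $u\ast_{n-1}u'\to\id(x)$ and $u'\ast_{n-1}u\to\id(y)$. We write $x\sim y$ if there is an invertible cell $x\to y$.

\begin{proposition}[{\cite[Sections~3.2 and 3.3]{FHM}}]\label{prop:FHM}
Let $(X,\xi)$ be a weak $\omega$-category.
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation, and strict $\omega$-functors preserve invertible cells.
\item If $n\geq1$, $(\phi,\uu)\in(LX)_n$, and all $n$-dimensional labels of $\uu$ are invertible, then $\xi(\phi,\uu)$ is invertible.
\item Let $G$ be a globular set. Any two parallel cells of $LG$ with the same image in $TG$ are joined by a cell of degenerate arity, and every cell of degenerate arity is invertible.
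\end{enumerate}
\end{proposition}

We call $\xi(\phi,\uu)$ a \emph{constraint cell} if $\phi$ has degenerate arity. For $\kk\in(T1)_n$, let $\kk^+\in(T1)_{n+1}$ be obtained by raising each entry $n$ to $n+1$. A \emph{lift} of an $n$-dimensional operation $\phi$ of arity $\kk$ is an operation $\phi^+\colon\phi\to\phi$ of arity $\kk^+$. Lifts exist by the contraction, and we always use $\spi(\kk^+)$ as the lift of $\spi(\kk)$. Applying (2) to a lift shows that every operation respects $\sim$ in its top-dimensional arguments.

\begin{definition}
For an $n$-cell $u$, we write $\Aut(u)$ for the set of $\sim$-classes of invertible cells $u\to u$. It is a group under $\ast_n$ by Proposition~\ref{prop:FHM}.
\end{definition}

\subsection{Computads and truncation}\label{subsec:computads}
A weak $\omega$-category $X$ is \emph{free on a finite computad of dimension $n$} if it is obtained from the empty one by finitely many pushouts along maps $L\partial G^k\to LG^k$ with $k\leq n$, in non-decreasing order of $k$. The adjoined cells are the \emph{generators}. By \cite{DFMRV}, the cells of $X$ are inductively defined finite terms, on which sources, targets, and operations act by explicit recursions. In particular they can be effectively listed. Algorithms below take such terms as input.

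No proper weak $\omega$-subcategory of $X$ contains all the generators. We refer to this as \emph{induction on cells}. For example, consider the cells $x$ such that all cells of dimension $>n$ among $x$ and its iterated sources and targets are invertible. They form a weak $\omega$-subcategory by Proposition~\ref{prop:FHM}(2). Hence all cells of $X$ of dimension $>n$ are invertible.

A \emph{weak $n$-category} is a weak $\omega$-category whose source and target maps from $(k+1)$-cells to $k$-cells are equal and bijective for all $k\geq n$ \cite[Section~9.3]{Leinster}. Suppose that all cells of dimension $>n$ in a weak $\omega$-category $X$ are invertible. Identifying two cells of the same dimension $\geq n$ whenever their $n$-sources are related by $\sim$ is a congruence, since operations respect $\sim$. The quotient $\tau_nX$ is the reflection of $X$ into weak $n$-categories, and its $n$-cells are the $\sim$-classes of $n$-cells of $X$.

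\subsection{Operations as pseudofunctors}
Let $\hB$ be the $2$-category of small bicategories, pseudofunctors, and isomorphism classes of pseudonatural transformations. It has finite products, and we write $\one$ for the terminal bicategory.

Let $p,q$ be parallel $(n-1)$-cells of a weak $\omega$-category $X$. There is a bicategory $\bB(p,q)$ whose objects are the $n$-cells $p\to q$, whose $1$-cells are $(n+1)$-cells, and whose $2$-cells are $\sim$-classes of $(n+2)$-cells. Its constraints and axioms come from Proposition~\ref{prop:FHM}(3).

Let $\phi$ be an $n$-dimensional operation of arity $\kk$, and fix labels in $X$ for the cells of $\widehat{\kk}$ of dimension $<n$. These determine boundaries $(p_1,q_1),\dots,(p_r,q_r)$ for the $n$-cells of $\widehat{\kk}$, and a boundary $(p,q)$ for the composite.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item Each lift $\phi^+$ determines a pseudofunctor $[\phi^+]\colon\prod_i\bB(p_i,q_i)\to\bB(p,q)$. It acts by $\phi$ on objects, by $\phi^+$ on $1$-cells, and by any lift of $\phi^+$ on $2$-cells, and its constraints are given by operations of degenerate arity. Units and substitution of lifts correspond strictly to identities and composition of pseudofunctors.
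\item If $\psi$ is parallel to $\phi$ and has the same arity, then there is a pseudonatural equivalence $[\phi^+]\to[\psi^+]$ whose components and naturality cells are given by fixed operations of degenerate arity. Any two such are isomorphic. The resulting \emph{canonical isomorphisms} in $\hB$ are closed under composition and substitution.
\end{enumerate}
\end{lemma}
\begin{proof}
A composable configuration of $1$-cells and (representatives of) $2$-cells in $\prod_i\bB(p_i,q_i)$ is a pasting diagram in $X$, whose shape $G$ is obtained from $\widehat{\kk}$ by putting that configuration in place of each $n$-cell. Thus each piece of structure of a pseudofunctor, a transformation, or a modification can be sought as a cell between two parallel cells of such an $LG$. Each axiom asks that two parallel cells of such an $LG$ be equivalent.

In every case the two cells have the same image in $TG$, because in a strict $\omega$-category all operations of arity $\kk$ induce the same strict $2$-functor. So Proposition~\ref{prop:FHM}(3) provides the structure and proves the axioms. For the same reason, the constraints of $[\phi^+]$ and its action on $2$-cells do not depend on any choice, which gives the last assertion of (1). Finally, transformations of the form described in (2) are closed under composition and substitution. So their uniqueness up to isomorphism gives the last assertion of (2), and also shows that they are equivalences.
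\end{proof}

\subsection{The Eckmann--Hilton braiding}
\begin{definition}
A \emph{homotopy braided bicategory} is a braided pseudomonoid $(\bB,\otimes,I)$ in $\hB$. That is, $\otimes$ is a pseudofunctor, the associator, unitors, and braiding are pseudonatural equivalences, and the axioms for a braided monoidal category hold up to unspecified invertible modifications.
\end{definition}

For such a $\bB$, each category $\hB(\bA,\bB)$ is braided monoidal.

\begin{proposition}\label{prop:braiding}
Let $o$ be an object of a weak $\omega$-category, $e=\id(o)$, and $I=\id(e)$. Then $(\bB(e,e),\otimes,I)$ is a homotopy braided bicategory. Strict $\omega$-functors preserve this structure.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:formal}, $\bB=\bB(e,e)$ and $\bB'=\bB(e\ast_0e,e\ast_0e)$ are pseudomonoids under $\otimes$, and the pseudofunctors
\[
R=(-)\ast_0I,\qquad E=I\ast_0(-)
\]
from $\bB$ to $\bB'$ are strong monoidal. Choose constraint cells $\rho\colon p\ast_0\id(y)\to p$ and $\rho'\colon p\to p\ast_0\id(y)$ for a generic $1$-cell $p\colon x\to y$. Then $R$ is canonically isomorphic to $\rho\otimes(-)\otimes\rho'$. The latter has the pseudo-inverse $\rho'\otimes(-)\otimes\rho$, because $\rho\otimes\rho'$ and $\rho'\otimes\rho$ are equivalent to identities. So $R$ is an equivalence in $\hB$, and likewise $E$.

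For generic $2$-cells $\alpha\colon p\to p'$ and $\gamma\colon q\to q'$ composable along a $0$-cell, the operations $(\alpha\ast_0q)\otimes(p'\ast_0\gamma)$ and $(p\ast_0\gamma)\otimes(\alpha\ast_0q')$ are parallel and have the same arity. Specialising all four $1$-cells to $e$, we obtain a canonical isomorphism
\[
i_{\alpha,\gamma}\colon R\alpha\otimes E\gamma\to E\gamma\otimes R\alpha.
\]
Given $P,Q\in\hB(\bA,\bB)$, choose $\alpha\in\hB(\bA,\bB)$ and an isomorphism $EP\cong R\alpha$. Let $c_{P,Q}$ be the unique morphism whose image under $E$ is
\begin{equation}\label{eqn:braiding}
E(P\otimes Q)\cong EP\otimes EQ\cong R\alpha\otimes EQ\xrightarrow{\ i\ }EQ\otimes R\alpha\cong EQ\otimes EP\cong E(Q\otimes P).
\end{equation}
Since $R$ is an equivalence and $i$ is natural, $c_{P,Q}$ is independent of the choices, natural in $P$ and $Q$, and stable under change of $\bA$. So it is induced by a pseudonatural equivalence, obtained by taking for $P$ and $Q$ the projections from $\bB\times\bB$.

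The two hexagon axioms reduce to the equations expressing $i_{\alpha,\gamma\otimes\gamma'}$ through $i_{\alpha,\gamma}$ and $i_{\alpha,\gamma'}$, and $i_{\alpha\otimes\alpha',\gamma}$ through $i_{\alpha,\gamma}$ and $i_{\alpha',\gamma}$. These make sense for generic $2$-cells, where they are equations between canonical isomorphisms, so they hold by Lemma~\ref{lem:formal}(2). A strict $\omega$-functor commutes with all the pseudofunctors and canonical isomorphisms of that lemma, and hence with the characterisation \eqref{eqn:braiding}.
\end{proof}

\subsection{Families of \texorpdfstring{$3$}{3}-cells}
Calculations in $\bB(e,e)$ yield equations between $4$-cells, whereas we shall need equations between $5$-cells. We gain the extra dimension by letting the $3$-cells vary in families.

\begin{proposition}\label{prop:families}
Let $X$ be a weak $\omega$-category whose cells of dimension $>4$ are invertible, and let $\bA$ be a small bicategory. There is a weak $4$-category $X^{\bA}$ with the following properties.
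\begin{enumerate}
\item It agrees with $X$ in dimensions $\leq2$.
\item Its $3$-cells $\alpha\to\beta$ and the $4$-cells between them form the category $\hB(\bA,\bB(\alpha,\beta))$. The operations $\otimes$ and $\cdot$ are induced by the corresponding pseudofunctors of Lemma~\ref{lem:formal}.
\item Restriction $X^{\one}\to X^{\bA}$ and evaluation $X^{\bA}\to\tau_4X$ at any object of $\bA$ are strict $\omega$-functors.
\end{enumerate}
\end{proposition}
\begin{proof}
We first choose lifts of all $3$-dimensional operations compatibly with substitution. Let $P$ be the collection which agrees with $L1$ in dimensions $\leq2$, whose $3$-cells are the pairs $(\phi,\phi^+)$, and whose higher cells are operations equipped with lifts of their $3$-source and $3$-target. Substitution makes $P$ an operad over $L1$. The contraction of $L1$ lifts to $P$: we equip a $3$-cell $\phi$ of arity $\kk$ produced by $\kappa$ with $\kappa(\langle\phi,\phi\rangle,\kk^+)$, and there is no choice in other dimensions. By initiality, $P\to L1$ has a section which preserves substitution, units, and contraction. This is the required choice $\phi\mapsto\phi^+$, and it satisfies $\spi(\kk)^+=\spi(\kk^+)$.

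A $3$-dimensional operation $\phi$ now acts on pseudofunctors $F_1,\dots,F_r$ out of $\bA$ by composition with $[\phi^+]$. Let $\psi\colon\phi\to\phi'$ be a $4$-dimensional operation. A pasting diagram of its arity provides, for each $3$-dimensional argument of $\phi$, a possibly empty string of composable morphisms. Let $\theta_i\colon F_i\to F'_i$ be its composite. We let $\psi$ send the diagram to
\[
[\phi^+](F_1,\dots,F_r)\xrightarrow{[\phi^+](\theta_1,\dots,\theta_r)}[\phi^+](F'_1,\dots,F'_r)\xrightarrow{\text{canonical}}[\phi'^+](F'_1,\dots,F'_r).
\]
The algebra axioms hold in dimension $3$ by Lemma~\ref{lem:formal}(1). In dimension $4$, naturality lets us move all canonical isomorphisms in an iterated composite to the end, where they compose to a single one by Lemma~\ref{lem:formal}(2). Parallel $4$-dimensional operations of equal arity act identically, so the action extends uniquely to higher dimensions.

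Restriction clearly commutes with the action. Evaluation does so in dimension $3$ by definition, and in dimension $4$ by Proposition~\ref{prop:FHM}(3).
\end{proof}

\section{The group of a cell}\label{sec:cospans}
In this section, we construct the invariant which distinguishes coherence cells. It plays the role of the fundamental group of the complement of a diagram.

\subsection{The weak \texorpdfstring{$\omega$}{omega}-category of cospans}
We use the canonical model structure on the category $\Gpd$ of groupoids. Its cofibrations are the functors which are injective on objects, and its weak equivalences are the equivalences.

A \emph{diagram} on a globular set $X$ is a functor $D\colon\el(X)\to\Gpd$ on its category of elements. Thus each cell $x\colon y\to y'$ has a cospan $D(y)\to D(x)\leftarrow D(y')$. For a globular map $\uu\colon K\to X$, we write $D[\uu]$ for the colimit of $D$ over $\el(K)$. This construction preserves colimits of globular sets over $X$, and $\uu\mapsto D[\uu]$ is a diagram on $TX$. We call $D$ \emph{cofibrant} if $D[\partial x]\to D(x)$ is a cofibration for every cell $x$, where $\partial x\colon\partial G^n\to X$ is the boundary. In that case every inclusion $K'\subseteq K$ induces a cofibration $D[\uu|_{K'}]\to D[\uu]$, as one sees by attaching one cell at a time.

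\begin{definition}
A \emph{cospan structure} on a weak $\omega$-category $(X,\xi)$ is a cofibrant diagram $D$ on $X$ together with equivalences
\[
\zeta_{\phi,\uu}\colon D(\xi(\phi,\uu))\to D[\uu],
\]
natural in $(\phi,\uu)\in\el(LX)$, subject to the following conditions.
\begin{itemize}
\item If $\phi$ is a unit, then $\zeta_{\phi,\uu}$ is the identity.
\item If $(\psi,\uu')$ is obtained by substituting cells $(\chi_x,\uu_x)$ of $LX$ into $\phi$, and $\uu$ has the labels $\xi(\chi_x,\uu_x)$, then $\zeta_{\psi,\uu'}$ is $\zeta_{\phi,\uu}$ followed by
\begin{equation}\label{eqn:substitution}
\operatorname{colim}_x\zeta_{\chi_x,\uu_x}\colon D[\uu]\to\operatorname{colim}_xD[\uu_x]\cong D[\uu'].
\end{equation}
\end{itemize}
\end{definition}

Cospan structures can be pulled back along strict $\omega$-functors.

\begin{proposition}\label{prop:cospans}
There is a weak $\omega$-category $Y$ with a cospan structure of countable groupoids such that, for every $y\colon\partial G^n\to Y$, every cofibration from $D[y]$ to a countable groupoid is realised, up to isomorphism, by a cell with boundary $y$.
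\end{proposition}
\begin{proof}
Let $Y_n$ be the set of cofibrant diagrams on $G^n$ with values in groupoids whose objects and arrows are natural numbers. Restriction makes $Y$ a globular set carrying a cofibrant diagram $D$ with the stated realisation property.

For a collection $Q$, let $\cP(Q)$ be the set of pairs consisting of a globular map $\xi\colon Q\bullet Y\to Y$ and a natural family of equivalences $\zeta_{\phi,\uu}\colon D(\xi(\phi,\uu))\to D[\uu]$. The functor $Q\mapsto\el(Q\bullet Y)$ preserves colimits, so $\cP$ sends colimits to limits. As collections form a presheaf category, $\cP$ is represented by a collection $P$.

Elements of $\cP(Q)$ and $\cP(Q')$ compose to an element of $\cP(Q\circ Q')$ by the formula \eqref{eqn:substitution}. To see that the map in this formula is an equivalence, compute both colimits as iterated pushouts along the zigzag \eqref{eqn:zigzag}. All legs of both zigzags are induced by inclusions of globular sets, so they are cofibrations, and the gluing lemma applies. This composition is natural, associative, and unital. Hence $P$ is an operad, and an operad map $L1\to P$ is precisely a weak $\omega$-category structure on $Y$ together with a cospan structure extending $D$.

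It remains to give $P$ a contraction. We must extend any element of $\cP(\partial G^n)$ to $\cP(G^n)$, for any $\kk\colon G^n\to T1$ with $n\geq1$. The globular set $G^n\bullet Y$ is obtained from $\partial G^n\bullet Y$ by attaching one $n$-cell for each pasting diagram $\uu$ of shape $\kk$. For each such $\uu$, the given data provide a boundary $y\colon\partial G^n\to Y$ and a functor $D[y]\to D[\uu]$. Factor this functor as a cofibration followed by an equivalence, through a countable groupoid. The first factor defines the value of $\xi$, and the second that of $\zeta$.
\end{proof}

Consequently, a cospan structure on a weak $\omega$-category which is free on a finite computad can be specified by choosing, for each generator $x$ in turn, a cofibration $D[\partial x]\to D(x)$ of countable groupoids.

A cell $x\colon y\to y'$ is \emph{thin} if both $D(y)\to D(x)$ and $D(y')\to D(x)$ are equivalences.

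\begin{lemma}\label{lem:thin}
If $X$ is free on a finite computad of dimension $n$ and carries a cospan structure, then all its cells of dimension $>n$ are thin.
\end{lemma}
\begin{proof}
The realisation of a $k$-dimensional pasting scheme is obtained from its source by successive pushouts along the source map $G^{k-1}\to G^k$, and similarly for targets. Trivial cofibrations are stable under pushout. So a $k$-cell $\xi(\phi,\uu)$ is thin whenever the $k$-dimensional labels of $\uu$ are, by the naturality of $\zeta$. Now use induction on cells.
\end{proof}

\subsection{Groups with a distinguished element}
Let $\cG$ be the category of groups $P$ with a distinguished element $\delta_P$, and homomorphisms preserving these elements. Let $P\otimes Q$ be the free product, with the element $\delta_P\delta_Q$. The isomorphisms
\begin{equation}\label{eqn:G-braiding}
P\otimes Q\to Q\otimes P,\qquad p\mapsto p\quad(p\in P),\qquad q\mapsto\delta_P^{-1}q\,\delta_P\quad(q\in Q)
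\end{equation}
make $\cG$ braided monoidal, as one checks on generators.

For the rest of this section, $X$ is free on a finite computad of dimension $4$ with one object $o$. It carries a cospan structure in which $D(o)$ is the terminal groupoid and every $D(x)$ is connected. The groupoids $D(e)$ and $D(e\ast_0e)$ are then contractible.

Let $x$ be a cell of dimension $\geq2$ whose $1$-source and $1$-target are both $e$ or both $e\ast_0e$. Its $0$-source and $0$-target give objects $\mathsf l$ and $\mathsf r$ of $D(x)$, and its $1$-source and $1$-target give arrows $y_0,y_1\colon\mathsf l\to\mathsf r$.

\begin{definition}
The \emph{group of $x$} is the vertex group $\pi(x)$ of $D(x)$ at $\mathsf l$, with the distinguished element $y_0y_1^{-1}$. A cell $x\colon y\to y'$ of dimension $\geq3$ has a cospan $\pi(y)\to\pi(x)\leftarrow\pi(y')$ in $\cG$. If both legs are invertible, we write $x_*\colon\pi(y)\to\pi(y')$ for the resulting isomorphism.
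\end{definition}

\begin{lemma}\label{lem:van-Kampen}
\leavevmode
\begin{enumerate}
\item The maps $\zeta$ identify $\pi(\id(x))$ with $\pi(x)$, and $\pi(x\otimes y)$ with $\pi(x)\otimes\pi(y)$. For $k\geq2$, they identify $\pi(x\ast_ky)$ with the pushout of $\pi(x)$ and $\pi(y)$ over the group of the common $k$-cell. These identifications commute with sources and targets, and iterating them gives the identification induced by $\zeta$ for the iterated composite.
\item A constraint cell $\xi(\phi,\uu)\to\xi(\phi',\uu)$ induces the unique isomorphism which commutes with the two maps $\zeta$ into $D[\uu]$.
\item If $x$ is invertible and of dimension $\geq 3$, then $x_*$ is defined and depends only on the $\sim$-class of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion of a vertex group into a connected groupoid is an equivalence. So (1) follows from the gluing lemma and the axioms for $\zeta$. Part (2) is the naturality of $\zeta$.

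For (3), the legs are invertible in dimensions $>4$ by Lemma~\ref{lem:thin}, and we descend by induction. If the invertible $(k+1)$-cells have invertible legs, then equivalent $k$-cells have isomorphic cospans. This gives the independence claim in dimension $k$. It also shows that the cospan $P\xrightarrow{f}U\leftarrow Q$ of an invertible $k$-cell has a two-sided inverse $Q\xrightarrow{h}U'\leftarrow P$ up to isomorphism. From $U'\sqcup_PU\cong Q$ we see that $h$ is a split monomorphism. Hence so is its pushout $U\to U\sqcup_QU'\cong P$. This map is also a retraction of $f$, so $f$ is invertible. The other leg is treated symmetrically.
\end{proof}

Let $\theta\colon F\to F'$ be a pseudonatural equivalence between pseudofunctors from $\bA$ to $\bB(e,e)$ or $\bB(e\ast_0e,e\ast_0e)$, and let $f\colon\alpha\to\beta$ be a $1$-cell of $\bA$. By Lemma~\ref{lem:van-Kampen}, we have isomorphisms
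\[
\pi(Ff)\longrightarrow\pi(Ff\cdot\theta_\beta)\xrightarrow{(\theta_f)_*}\pi(\theta_\alpha\cdot F'f)\longleftarrow\pi(F'f),
\]
the outer two being coprojections. We denote the resulting isomorphism by $V_f(\theta)\colon\pi(Ff)\to\pi(F'f)$.

\begin{proposition}\label{prop:V}
The assignment $V_f$ is a braided strong monoidal functor from the groupoid of isomorphisms in $\hB(\bA,\bB(e,e))$ to $\cG$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:van-Kampen}, a composite of invertible $4$-cells under $;$, $\cdot$, or $\otimes$ induces respectively the composite, the pushout, or the free product of the induced isomorphisms, and constraint cells induce the evident identifications. Apply this to the modification axiom, and to the naturality cells of a composite and of a tensor product of transformations. We find that $V_f$ is well defined, functorial, and compatible with $\otimes$. By Lemma~\ref{lem:van-Kampen}(2) and \eqref{eqn:substitution}, it sends each canonical isomorphism to the isomorphism commuting with the maps $\zeta$. In particular it preserves associators and unitors.

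The maps $\zeta$ are equivalences from $D(Rx)$ and $D(Ex)$ to $D(x)$ with a contractible groupoid attached at $\mathsf r$ and at $\mathsf l$ respectively. This identifies $\pi(Rx)$ and $\pi(Ex)$ with $\pi(x)$, compatibly with sources and targets. By Lemma~\ref{lem:van-Kampen}(2), the constraints of $E$ become identities, so $V_f(E\theta)$ is identified with $V_f(\theta)$. In view of \eqref{eqn:braiding} and the naturality of \eqref{eqn:G-braiding}, it remains to compute $V_f(i_{\alpha,\gamma})$ for pseudofunctors $\alpha$ and $\gamma$.

Put $x=\alpha f$ and $x'=\gamma f$. The groupoids of both $Rx\otimes Ex'$ and $Ex'\otimes Rx$ map by $\zeta$ to the groupoid obtained by gluing $\mathsf r\in D(x)$ to $\mathsf l\in D(x')$. On the factor $\pi(x)$ the two maps agree. Let $y_0,y_1$ be the distinguished arrows of $D(x)$, and let $q\in\pi(x')$. In the first composite, $x'$ is whiskered by the $1$-target of $x$, so $q$ is sent to $y_1qy_1^{-1}$. In the second, it is whiskered by the $1$-source, so $q$ is sent to $y_0qy_0^{-1}$. With $\delta=y_0y_1^{-1}$ we have
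\[
y_1qy_1^{-1}=\delta^{-1}(y_0qy_0^{-1})\delta.
\]
Hence $V_f(i_{\alpha,\gamma})$ is \eqref{eqn:G-braiding}.
\end{proof}

\section{Braids and relations}\label{sec:braids}
In this section, we present groups by means of braids, and show how such a presentation produces relations in a homotopy braided bicategory.

\subsection{Band groups}
Let $F_m$ be the free group on $x_1,\dots,x_m$. We regard it as the $m$-th tensor power in $\cG$ of the infinite cyclic group with its generator distinguished. Then \eqref{eqn:G-braiding} gives Artin's right action $w\mapsto w^b$ of the braid group $B_m$: the generator $\sigma_i$ sends $x_i$ to $x_{i+1}$, sends $x_{i+1}$ to $x_{i+1}^{-1}x_ix_{i+1}$, and fixes the other generators.

\begin{definition}
A \emph{band} is a braid of the form $\gamma^{-1}\sigma_i\gamma$. The \emph{band group} of bands $b_1,\dots,b_r\in B_m$ is the quotient of $F_m$ by the relations $w=w^{b_j}$ for all $w\in F_m$ and all $j$.
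\end{definition}

The relations contributed by $\gamma^{-1}\sigma_i\gamma$ are equivalent to the single relation $x_i^\gamma=x_{i+1}^\gamma$.

\begin{proposition}[{Cf.~\cite{Rudolph,GGS}}]\label{prop:band}
Every finitely presented group embeds in a band group.
\end{proposition}
\begin{proof}
Call a tuple $(y_1,\dots,y_m)$ in a group $\Gamma$ \emph{good} if $x_i\mapsto y_i$ identifies $\Gamma$ with a band group. The following moves preserve goodness.
\begin{itemize}
\item[(a)] Replace adjacent entries $(y,y')$ by $(y',y'^{-1}yy')$ or by $(yy'y^{-1},y)$. This conjugates all the bands by a generator or its inverse.
\item[(b)] Repeat the last entry. This adds a strand and the band $\sigma_m$.
\item[(c)] Pass to the quotient of $\Gamma$ which identifies the last two entries. This adds the band $\sigma_{m-1}$.
\end{itemize}
We can append a copy of any entry: move it unchanged to the end by (a), apply (b), and undo the first moves. By appending copies of two entries $y,y'$ and applying (a), we can create an entry $y'^{-1}yy'$ or $y'yy'^{-1}$ while retaining the old ones. Repeating this, we can create any conjugate of an entry. So by (c) we can impose any relation $wyw^{-1}=y$ with $y$ an entry and $w\in\Gamma$. Starting from a basis of a free group, we see that
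\[
\Gamma=\langle x_1,\dots,x_k\mid r_jx_ir_j^{-1}=x_i\ \ (1\leq i\leq k,\ 1\leq j\leq l)\rangle
\]
is a band group for any words $r_1,\dots,r_l$.

By \cite{BDM}, every finitely presented group embeds in a finitely presented acyclic group $P=\langle x_1,\dots,x_k\mid r_1,\dots,r_l\rangle$. The group $\Gamma$ above is a central extension of $P$. Since $H_1(P)=H_2(P)=0$, this extension splits, so $P$ embeds in $\Gamma$.
\end{proof}

Now add a strand in position $0$, and a generator $\sigma_0$. The kernel of the homomorphism which deletes this strand from a braid fixing position $0$ is freely generated by
\[
\beta_{x_i}=(\sigma_0\cdots\sigma_{i-2})\,\sigma_{i-1}^{-2}\,(\sigma_0\cdots\sigma_{i-2})^{-1}\qquad(1\leq i\leq m),
\]
the mirror images of the generators of \cite{Artin}. We write $w\mapsto\beta_w$ for the resulting isomorphism from $F_m$ to this kernel.

Let $\langle x_0\rangle\in\cG$ be infinite cyclic with \emph{trivial} distinguished element. By \eqref{eqn:G-braiding}, the braid $\beta_w$ acts on $\langle x_0\rangle\otimes F_m$ by
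\begin{equation}\label{eqn:point-push}
x_0\mapsto wx_0w^{-1},\qquad x_i\mapsto x_i\quad(i\geq1).
\end{equation}
This automorphism determines $w$. For $b\in B_m$, the braid $b^{-1}\beta_wb$ lies in the kernel and sends $x_0$ to $w^bx_0(w^b)^{-1}$. Therefore
\begin{equation}\label{eqn:Artin}
\beta_w\,b=b\,\beta_{w^b}.
\end{equation}

\subsection{Loops in a homotopy braided bicategory}\label{subsec:loops}
Let $\bB=\bB(e,e)$ be as in Proposition~\ref{prop:braiding}, for an arbitrary weak $\omega$-category, and let $a$ be an object of $\bB$. We suppress the constraints of $\bB$ and the unit constraints of pseudofunctors. Put
\[
A=a^{\otimes m},\qquad \Phi=(-)\otimes A\colon\bB\to\bB,\qquad O=\Phi(I).
\]
For a $1$-cell or $2$-cell $h$ in $\bB(A,A)$, write $\bar h=I\otimes h$. Here and in this subsection only, $\bB(A,A)$ and $\bB(O,O)$ denote hom-categories of $\bB$. The functor $h\mapsto\bar h$ between them is an equivalence, because $I$ is the unit.

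Fix a $1$-cell $f\colon I\to I$. Each $1$-cell $b\colon A\to A$ gives a transformation $(-)\otimes b\colon\Phi\to\Phi$, with a naturality cell
\[
\chi_b\colon\Phi f\cdot\bar b\to\bar b\cdot\Phi f.
\]
This cell is natural in $b$, and is the identity if $b$ is. Call a pseudonatural equivalence $\theta\colon\Phi\to\Phi$ \emph{normal} if $\theta_I=\id(O)$. Its naturality cell $\theta_f$ is then an automorphism of $\Phi f$.

\begin{lemma}\label{lem:normal}
Let $\theta,\theta'$ be normal, and suppose that $\theta$ followed by $(-)\otimes b$ is isomorphic to $(-)\otimes b$ followed by $\theta'$. Then
\[
(\theta_f\cdot\bar b);\chi_b=\chi_b;(\bar b\cdot\theta'_f).
\]
In particular, $\theta_f$ depends only on the isomorphism class of $\theta$.
\end{lemma}
\begin{proof}
The component at $I$ of the given modification is an automorphism $\mu$ of $\bar b$, and the modification axiom reads
\[
(\theta_f\cdot\bar b);\chi_b;(\mu\cdot\Phi f)=(\Phi f\cdot\mu);\chi_b;(\bar b\cdot\theta'_f).
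\]
As $\mu$ comes from an automorphism of $b$, the naturality of $\chi$ and the interchange law turn the left side into $(\Phi f\cdot\mu);(\theta_f\cdot\bar b);\chi_b$. Now cancel $\Phi f\cdot\mu$.
\end{proof}

In the braided monoidal category $\hB(\bB,\bB)$, the object $\Phi$ is the tensor product of the identity and $m$ copies of the constant pseudofunctor at $a$. So the braids fixing position $0$ act on $\Phi$ \cite{JS}. A braid $b\in B_m$ acts as $(-)\otimes b$, where we also write $b$ for a $1$-cell representing its action on $A$. Double braidings with the unit are trivial, so the component of $\beta_w$ at $I$ is isomorphic to the identity. Hence $\beta_w$ has a normal representative $\theta$.

\begin{definition}
We write $\lambda^f_w=\theta_f$ for a normal representative $\theta$ of $\beta_w$. By Lemma~\ref{lem:normal}, this defines a homomorphism $\lambda^f\colon F_m\to\Aut(\Phi f)$.
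\end{definition}

The homomorphism $\lambda^{\id(I)}$ is trivial by the unit axiom for transformations. Strict $\omega$-functors preserve the cells $\lambda^f_w$. Indeed, they preserve $\beta_w$ up to an invertible modification by Proposition~\ref{prop:braiding}, and its component at $I$ cancels as in the proof of Lemma~\ref{lem:normal}.

Now suppose that we are given a $2$-cell $g\colon\id(a\otimes a)\to c$ of $\bB$, where $c$ represents the braiding. Tensoring $g$ with identities gives a $2$-cell $\id(A)\to\sigma_i$. For a band $b=\gamma^{-1}\sigma_i\gamma$, whiskering then gives a $2$-cell
\[
h_b\colon\id(A)\cong\gamma^{-1}\cdot\gamma\to\gamma^{-1}\cdot\sigma_i\cdot\gamma.
\]
For bands $b_1,\dots,b_r$, we put
\begin{equation}\label{eqn:Z}
Z=\bar h_{b_1}\cdot\ldots\cdot\bar h_{b_r}.
\end{equation}

\begin{proposition}\label{prop:relations}
If $w\in F_m$ is trivial in the band group of $b_1,\dots,b_r$, then $\lambda^f_w\cdot Z=\Phi f\cdot Z$ in $\bB$.
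\end{proposition}
\begin{proof}
Let $h=h_b$ for one of the given bands, and write $\lambda=\lambda^f$. The naturality of $\chi$ gives $(\Phi f\cdot\bar h);\chi_b=\bar h\cdot\Phi f$. By \eqref{eqn:Artin}, Lemma~\ref{lem:normal}, and the interchange law,
\begin{align*}
(\lambda_w\cdot\bar h);\chi_b
&=(\Phi f\cdot\bar h);\chi_b;(\bar b\cdot\lambda_{w^b})\\
&=\lambda_{w^b};(\bar h\cdot\Phi f)\\
&=(\lambda_{w^b}\cdot\bar h);\chi_b
\end{align*}
for every $w\in F_m$. Hence $\lambda_w\cdot\bar h=\lambda_{w^b}\cdot\bar h$. Since all the factors of $Z$ have source $\id(O)$, we can write $Z=\bar h;Z'$ for some $Z'$. Thus $\lambda_w\cdot Z=\lambda_{w^b}\cdot Z$.

By the interchange law, the relation $\lambda_w\cdot Z=\lambda_{w'}\cdot Z$ between $w$ and $w'$ is stable under multiplication on both sides. It is therefore a congruence on $F_m$, and it contains the defining relations of the band group.
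\end{proof}

\section{The main theorem}\label{sec:main}
In this section, we embed band groups in automorphism groups of cells, and draw conclusions about coherence.

\subsection{The main theorem}
Let $X_4$ be the weak $\omega$-category freely generated by the six cells \eqref{eqn:generators}. Here $c$ is a representative of the braiding of $a$ with itself, chosen in the weak $\omega$-category generated by $o$ and $a$ alone. By Proposition~\ref{prop:braiding}, its image under any strict $\omega$-functor again represents the braiding.

For $n=d+4$ with $d\geq1$, we start from $LG^d$ and regard the top cell $o$ of $G^d$ as an object of a $d$-fold iterated hom weak $\omega$-category (see \cite{CF} or \cite[Section~2.5]{FHM}). Let $X_n$ be obtained from $LG^d$ by freely adjoining $a,v,\eta,\varepsilon,g$, with their boundaries \eqref{eqn:generators} interpreted in this hom. Thus $X_n$ is free on a finite computad of dimension $n$. We write $X_n'$ for its iterated hom containing $o$, and put $X_4'=X_4$. The generators determine a strict $\omega$-functor $X_4\to X'_n$.

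\begin{theorem}\label{thm:main}
For each $n\geq4$, there is an $n$-cell $u$ of $X_n$ such that a finitely generated group embeds in $\Aut(u)$ if and only if it is recursively presented.
\end{theorem}

We first set up the invariant. By Proposition~\ref{prop:cospans}, $X_n$ has a cospan structure with the following values.
\begin{itemize}
\item The cells in the boundary of $o$ have the empty groupoid, and $D(o)$ is terminal.
\item $D(v)$ is obtained from $D[\partial v]$ by freely adjoining an automorphism $x_0$ of $\mathsf l$.
\item $D(x)=D[\partial x]$ for $x=a,\eta,\varepsilon,g$.
\end{itemize}
The operations of $X'_n$ are operations of $X_n$ of suspended arity, compatibly with units and substitution \cite{CF}. The additional cells in a suspended pasting diagram have empty groupoids, so they do not affect $D[\uu]$. Hence $X'_n$ inherits a cospan structure, which we pull back to $X_4$. By induction on cells, all groupoids $D(x)$ for $x$ in $X_4$ are connected, so the results of Section~\ref{sec:cospans} apply.

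The group $\pi(I)$ is trivial, $\pi(a)$ is infinite cyclic on its distinguished element, and $\pi(v)=\langle x_0\rangle$. The legs $\pi(v)\to\pi(\eta)$ and $\pi(v)\to\pi(\varepsilon)$ are isomorphisms. With the notation of Subsection~\ref{subsec:loops}, we have $\pi(O)=\pi(A)=F_m$.

\begin{lemma}\label{lem:values}
Let $\Gamma$ be the band group of $b_1,\dots,b_r\in B_m$, and form the cell $Z$ of \eqref{eqn:Z} in $X_4$.
\begin{enumerate}
\item We have $\pi(Z)\cong\Gamma$, and both maps $\pi(O)\to\pi(Z)$ are the quotient map.
\item The automorphism $(\lambda^v_w)_*$ of $\pi(\Phi v)=\langle x_0\rangle\otimes F_m$ is \eqref{eqn:point-push}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:V}, a $1$-cell representing a braid on $A$ induces Artin's action on $F_m$. Since $D(g)=D[\partial g]$, the group $\pi(g)$ is obtained by gluing $\pi(\id(a\otimes a))$ to $\pi(c)$ along both copies of $\pi(a\otimes a)$. So it is the quotient of $F_2$ by the relations $w=w^{\sigma_1}$.

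By Lemma~\ref{lem:van-Kampen}, tensoring with identities adds free factors, and whiskering by equivalences transports the relations along the induced isomorphisms. Thus $\pi(\bar h_b)$ is the quotient of $F_m$ by the relations $w=w^b$. The two maps from $\pi(O)$ agree, since they factor through $\pi(\id(O))$. The pushout of these quotients over $F_m$ is $\Gamma$, which proves (1).

For (2), we have $(\lambda^v_w)_*=V_v(\beta_w)$ by definition, and $V_v$ is braided.
\end{proof}

The idea of the remaining argument is as follows. The $4$-cell $\lambda^f_w$ is natural in $f$, and is trivial for $f=\id(I)$. Its naturality at the loop $z=\eta;\varepsilon$ on $\id(I)$ is therefore witnessed by a $5$-cell from $\Phi z$ to itself. To control these witnesses, we apply Proposition~\ref{prop:relations} to the universal family of $3$-cells $f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be any $n$-cell of $X_n$, and fix finitely many elements of $\Aut(u)$, with representatives for them and their inverses. As all $(n+2)$-cells are invertible, a word in these elements is trivial exactly when some $(n+2)$-cell joins the corresponding composite to $\id(u)$. Listing all cells enumerates the trivial words. So every finitely generated subgroup of $\Aut(u)$ is recursively presented.

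By Higman's theorem \cite{Higman}, there is a finitely presented group containing every finitely generated recursively presented group. By Proposition~\ref{prop:band}, it therefore suffices to embed the band group $\Gamma$ of given bands $b_1,\dots,b_r\in B_m$ in $\Aut(u)$ for some $u$. We work in $X=X_4$ until the last paragraph.

\medskip\noindent\emph{Step 1: the cell $u$.}
Let $\bA=\bB(I,I)$ and $\mathbb M=\bB(O,O)$ be the bicategories whose objects are the $3$-cells $I\to I$ and $O\to O$ of $X$, so that their $2$-cells are classes of $5$-cells. Consider the strict $\omega$-functors
\[
X^{\one}\to X^{\bA}\to\tau_4X
\]
of Proposition~\ref{prop:families}. The cells $o$ and $a$, and hence the term $c$, make sense in $X^{\one}$. Evaluation $X^{\one}\to\tau_4X$ is bijective on $4$-cells with a given boundary, because a transformation between pseudofunctors out of $\one$ amounts to its single component. So $g$ lifts to $X^{\one}$. We form $Z$ there, and use the same letter for its image in $X^{\bA}$ and for a representative of its value in $X$.

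The identity pseudofunctor of $\bA$ is a $3$-cell $\iota\colon I\to I$ of $X^{\bA}$. Let $S=\Phi\iota\colon\bA\to\mathbb M$; this is the pseudofunctor which tensors with $A$. Put $j=\id(I)$ and $z=\eta;\varepsilon\colon j\to j$, and define the $4$-cell
\[
u=Sz\cdot Z.
\]

\medskip\noindent\emph{Step 2: the homomorphism.}
Subsection~\ref{subsec:loops}, applied to $X^{\bA}$, gives a homomorphism $\lambda^\iota$ from $F_m$ to the group of automorphisms of $S$ in $\hB(\bA,\mathbb M)$. Since evaluation at $f$ is a strict $\omega$-functor, the component of $\lambda^\iota_w$ at $f$ represents $\lambda^f_w$. In particular, its component at $j$ is isomorphic to the identity.

For each generator $x_i$, choose a representative of $\lambda^\iota_{x_i}$ whose component at $j$ is the identity. Its naturality cell at $z$ is an element $\vartheta_{x_i}\in\Aut(Sz)$. Extend this to a homomorphism $\vartheta\colon F_m\to\Aut(Sz)$. Taking composites and adjoint inverses of the chosen representatives, we see that each $\lambda^\iota_w$ has a representative $\theta$ with
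\begin{equation}\label{eqn:representative}
\theta_j=\id(Sj)\qquad\text{and}\qquad\theta_z=\vartheta_w.
\end{equation}

Suppose that $w$ is trivial in $\Gamma$. By Proposition~\ref{prop:relations} in $X^{\bA}$, there is an invertible modification from $\theta\cdot Z$ to $S\cdot Z$. These two transformations are the images of $(\theta,Z)$ and $(\id_S,Z)$ under the pseudofunctor $\cdot\colon\mathbb M\times\mathbb M\to\mathbb M$, and $Z$ is constant. So the constraints of this pseudofunctor identify the sources and targets of their naturality cells at $z$ with $Sz\cdot Z$. The naturality cells themselves become $\vartheta_w\cdot Z$ and the identity.

The component of the modification at $j$ is an automorphism of $Sj\cdot Z$. Since $Sj$ is equivalent to $\id(O)$, it has the form $Sj\cdot\mu$ with $\mu\in\Aut(Z)$. By the naturality of the constraints, both of its whiskerings in the modification axiom at $z$ become $Sz\cdot\mu$. That axiom is therefore the equation
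\[
(\vartheta_w\cdot Z)\,(Sz\cdot\mu)=Sz\cdot\mu
\]
in $\Aut(u)$. Hence $\vartheta_w\cdot Z$ is trivial, and we obtain a homomorphism
\[
\Gamma\to\Aut(u),\qquad w\mapsto\vartheta_w\cdot Z.
\]

\medskip\noindent\emph{Step 3: injectivity.}
Let $w\in F_m$ be arbitrary, and let $\theta$ be as in \eqref{eqn:representative}. Identify $Sz$ with $S\eta;S\varepsilon$ by the constraint of $S$. By the composition axiom for $\theta$, the cell $\vartheta_w$ is, up to constraint cells, the composite
\[
S\eta;S\varepsilon\xrightarrow{\ S\eta;\,\theta_\varepsilon\ }S\eta;\theta_v;S\varepsilon\xrightarrow{\ \theta_\eta;\,S\varepsilon\ }S\eta;S\varepsilon.
\]
The legs from $\pi(\Phi v)=\langle x_0\rangle\otimes F_m$ to $\pi(S\eta)$ and $\pi(S\varepsilon)$ are isomorphisms. So $\pi(S\eta;S\varepsilon)\cong\pi(\Phi v)$, and the group of the middle cell is $\pi(\theta_v)$.

The isomorphism induced by a $5$-cell commutes with the maps from the groups of the $3$-dimensional source and target. Applying this to $\theta_\varepsilon\colon S\varepsilon\to\theta_v;S\varepsilon$ and its $3$-source $\Phi v$, we see that the first arrow induces the source leg $\pi(\Phi v)\to\pi(\theta_v)$. Applying it to $\theta_\eta\colon S\eta;\theta_v\to S\eta$ and its $3$-target $\Phi v$, we see that the second arrow induces the inverse of the target leg. Therefore
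\[
(\vartheta_w)_*=(\theta_v)_*=(\lambda^v_w)_*.
\]
By Lemmas~\ref{lem:van-Kampen} and~\ref{lem:values}, the group $\pi(u)$ is the free product $\langle x_0\rangle*\Gamma$, and $\vartheta_w\cdot Z$ acts on it by $x_0\mapsto wx_0w^{-1}$. By the normal form for free products, this is the identity only if $w$ is trivial in $\Gamma$.

Finally, map $u$ to $X'_n$, where it is an $n$-cell of $X_n$. Its automorphism groups in $X_n'$ and in $X_n$ coincide \cite[Sections~2.5 and 3.1]{FHM}. If the image of $\vartheta_w\cdot Z$ is trivial, then it is joined to the identity by a $6$-cell of $X'_n$. This cell is thin by Lemma~\ref{lem:thin} for $X_n$, so $\vartheta_w\cdot Z$ acts trivially on $\pi(u)$. Hence $w$ is trivial in $\Gamma$.
\end{proof}

\subsection{The coherence problem}
We conclude with three consequences for weak $n$-categories. For $n\geq5$, let $W_n=\tau_nX_{n-1}$. This is the free weak $n$-category on a finite computad of dimension $n-1$, so all its $n$-cells are coherence cells. Let $u$ be the $(n-1)$-cell provided by Theorem~\ref{thm:main}. The $n$-cells $u\to u$ of $W_n$ are precisely the elements of $\Aut(u)$.

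\begin{corollary}\label{cor:undecidable}
For each $n\geq5$, there are coherence cells $\alpha,\beta\colon u\to u$ in $W_n$ such that no algorithm decides whether a given composite of $\alpha$, $\beta$, and their inverses is the identity. In particular, no algorithm decides whether a diagram of coherence cells in $W_n$ commutes.
\end{corollary}
\begin{proof}
By the Novikov--Boone and Higman--Neumann--Neumann theorems \cite[Chapter~IV]{LS}, some finitely presented group on two generators has an unsolvable word problem. Embed it in $\Aut(u)$.
\end{proof}

Thus coherence cells have no computable normal forms. In particular, their equality is not generated by any effective, terminating, and confluent rewriting system.

\begin{corollary}\label{cor:models}
For each $n\geq5$, there is a non-identity coherence cell $u\to u$ in $W_n$ which is sent to an identity by every strict $\omega$-functor $F$ to a weak $n$-category for which $\Aut(Fu)$ is finite or a group of matrices over a field.
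\end{corollary}
\begin{proof}
Embed in $\Aut(u)$ a non-trivial finitely presented group without non-trivial finite quotients \cite{Higman-simple}, and take any non-identity element of it. Such a group has no non-trivial linear quotients either, since finitely generated linear groups are residually finite by Mal'cev's theorem.
\end{proof}

Last, consider any theory of semistrict $n$-categories obtained from that of weak $n$-categories by adding operations and equations. Its category $\mathcal S$ of models has a forgetful functor $U$ to weak $n$-categories, with a left adjoint $F$.

A semistrictification theorem would provide, for each weak $n$-category $W$, a weak $\omega$-functor in the sense of Garner \cite{Garner} from $W$ to some $UM$ which is an equivalence. In particular it would provide a span of strict $\omega$-functors
\begin{equation}\label{eqn:span}
W\longleftarrow W'\longrightarrow UM
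\end{equation}
whose left leg has the right lifting property with respect to all $\partial G^k\to G^k$, and whose right leg reflects $\sim$ between parallel $n$-cells.

\begin{corollary}\label{cor:semistrict}
Let $n\geq5$, and suppose that $W=W_n$ admits a span \eqref{eqn:span}. Then the unit $W_n\to UFW_n$ is injective on $\Aut(u)$. Hence the coherence cells of the free semistrict $n$-category $FW_n$ contain every finitely generated recursively presented group, and their equality is undecidable.
\end{corollary}
\begin{proof}
The quotient map $X_{n-1}\to W_n$ lifts to $W'$, one generator at a time. The composite $X_{n-1}\to W'\to UM$ factors through $W_n$, because $UM$ is a weak $n$-category, and hence through $UFW_n$. Suppose that an $n$-cell $u\to u$ of $X_{n-1}$ becomes the identity in $UFW_n$. Then it does so in $UM$, so its image in $W'$ is equivalent to the identity. Its image in $W_n$ is therefore the identity.
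\end{proof}

\end{document}
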